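\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[An elementary count of sLag fibrations on K3s]
{An elementary count of special Lagrangian fibrations in twistor families of K3 surfaces}
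\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip proved, using homogeneous dynamics, that a generic twistor family of K3 surfaces carries $C\cdot V^{20}+O(V^{20-\delta})$ special Lagrangian fibrations of volume at most $V$, and that they equidistribute on the twistor sphere.
We reprove this by counting lattice points in discs and in ellipsoids, in the manner of Gauss.
The argument needs no dynamics, spectral theory, or oscillatory integrals.
It allows any $\delta<\frac12$, in place of the range $\delta<\frac{4}{697633}$ of Bergeron--Matheus, and it gives the leading constant exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
\leavevmode

\head{Tori on K3 surfaces}
Closed geodesics on a flat surface come in parallel families, each with a direction and a length.
Filip \cite{Filip} proposed special Lagrangian tori on a Ricci-flat K3 surface as their counterpart.
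The parallel families become torus fibrations, the circle of directions becomes the twistor sphere, and length becomes the volume of a fiber.
He found the asymptotic number of fibrations of bounded volume.

\head{Isotropic vectors}
A fibration is determined by the class of its fiber, so the problem is to count integer points on a quadratic cone in $22$ variables.
In \cite{Filip} this is done through exponential mixing on a $231$-dimensional quotient of $\mathrm{O}(3,19)$.

\head{A linear equation}
The K3 lattice contains three orthogonal hyperbolic planes, so the equation of the cone can be written as
\[
  u_1v_1+u_2v_2+u_3v_3=Q(x).
\]
This is linear in $v$.
For fixed $u$ and $x$ the solutions lie on a planar lattice.
Its cells typically have diameter about $V^{1/2}$, while the region in which we count has diameter about $V$.
This gap is the source of the power saving below.

\subsection{Results}

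Let $\Lambda_\bZ=U^{\oplus3}\oplus(-E_8)^{\oplus 2}$ be the K3 lattice and let $P\subset\Lambda_\bR$ be any positive-definite $3$-plane, with unit sphere $\bS^2(P)$.
Write $e_P$ for the orthogonal projection of $e$ to $P$ and $\norm{e}_P$ for its length.
Let $\Lambda_\bZ^0$ be the set of primitive vectors $e\in\Lambda_\bZ$ with $e^2=0$.
For a function $w$ on $\bS^2(P)$, let $\overline{w}$ be its mean and let $\norm{w}_{\Lip}$ be the sum of $\sup|w|$ and its Lipschitz constant.
Throughout, implied constants depend only on $P$.

\begin{theoremmain}
\label{thm:A}
For every Lipschitz function $w\colon\bS^2(P)\to\bR$ and every $V\ge2$,
\[
  \sum_{\substack{e\in\Lambda_\bZ^0\\ \norm{e}_P\le V}} w\!\left(\frac{e_P}{\norm{e}_P}\right)
  = C\cdot\overline{w}\cdot V^{20}+O\!\left(\norm{w}_{\Lip}\,V^{39/2}\log V\right),
\]
where
\[
  C=\frac{97280}{174611\cdot\zeta(11)}=0.5568\ldots
\]
\end{theoremmain}

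The Lipschitz norm on $\bS^2$ is bounded by a Sobolev norm, so this contains \cite[Theorems A and 3.1.3]{Filip} together with the exponent of \cite{BM}.

\head{Genericity}
A Ricci-flat K3 surface $X$ has a twistor family of complex structures $X_t$, $t\in\bS^2(P)$, where $P$ is spanned by their K\"ahler classes (see \S\ref{ssec:twistor}).
As in \cite{Filip}, the family is \emph{generic} if every N\'eron--Severi group $\NS(X_t)$ that contains a class of square $-2$ has rank one.
Fibrations have connected fibers and are identified when their general fibers coincide.
The volume of a fibration is the area of a fiber.

\begin{theoremmain}
\label{thm:B}
In a generic twistor family, the number of pairs consisting of a point $t$ and an elliptic fibration of $X_t$ of volume at most $V$ is
\[
  C\cdot V^{20}+O(V^{39/2}\log V).
\]
The points $t$ equidistribute on the twistor sphere.
\end{theoremmain}

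\begin{theoremmain}
\label{thm:C}
In a generic twistor family, the number of torus fibrations of volume at most $V$ that are special Lagrangian in some $X_t$ is
\[
  \tfrac12 C\cdot V^{20}+O(V^{39/2}\log V).
\]
Each is special Lagrangian along an equator, and these equators equidistribute.
\end{theoremmain}

In both theorems the equidistribution holds with the rate of Theorem~\ref{thm:A}.

\head{Riemannian version}
Here a surface in $X$ is a smooth map from a closed connected oriented surface, so multiple covers are allowed.

\begin{theoremmain}
\label{thm:D}
If the twistor family is generic, then the number of homology classes of square zero that contain an absolutely volume-minimizing surface of volume at most $V$ is
\[
  \zeta(20)\,C\cdot V^{20}+O(V^{39/2}\log V).
\]
\end{theoremmain}

\subsection{Proofs of Theorems \ref{thm:B}, \ref{thm:C}, and \ref{thm:D}}

These deductions follow \cite[\S1.3]{Filip}; what is new in this paper is the proof of Theorem~\ref{thm:A}.
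They use the classical Proposition~\ref{prop:fibr}, proved below, which attaches to each $e\in\Lambda^0_\bZ$ an elliptic fibration $\pi_e$ with fiber class $e$ at the point $t(e):=e_P/\norm{e}_P$.

\head{Proof of Theorem~\ref{thm:B}}
By Proposition~\ref{prop:fibr}, the map $e\mapsto(t(e),\pi_e)$ is a bijection from $\Lambda_\bZ^0$ to the set of elliptic fibrations in the family.
The volume of $\pi_e$ is $e\cdot t(e)=\norm{e}_P$.
Now apply Theorem~\ref{thm:A}. \qed

\head{Proof of Theorem~\ref{thm:C}}
By \S\ref{ssec:slag}, the smooth fibers of a special Lagrangian torus fibration are disjoint complex curves of genus one in some $X_s$.
By Proposition~\ref{prop:fibr} they are fibers of a single $\pi_e$.
Conversely, $\pi_e$ is special Lagrangian in $X_t$ exactly when $t\perp t(e)$.
The surfaces $X_s$ and $X_{-s}$ have the same curves with opposite orientations, so $\pi_e$ and $\pi_{e'}$ have the same fibers exactly when $e'=\pm e$.
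This gives the count.

For equidistribution, let $w^*(s)$ be the mean of $w$ on the equator orthogonal to $s$.
By rotation invariance $\overline{w^*}=\overline{w}$ and $\norm{w^*}_{\Lip}\le\norm{w}_{\Lip}$.
Apply Theorem~\ref{thm:A} to $w^*$. \qed

\head{Proof of Theorem~\ref{thm:D}}
A nonzero class of square zero is uniquely $ke$ with $k\ge1$ and $e\in\Lambda^0_\bZ$.
By Wirtinger's inequality, every surface in this class has volume at least $ke\cdot t(e)=k\norm{e}_P$.
A connected $k$-sheeted cover of a smooth fiber of $\pi_e$ attains the bound.
So we are counting all isotropic vectors with $\norm{\cdot}_P\le V$, primitive or not, and this count is \eqref{eq:all} with $w=1$. \qed

\subsection{Analogies}

Although the two proofs of Theorem~\ref{thm:A} are independent, their ingredients can be matched by the roles they play.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
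\toprule
\textbf{Dynamical proof} & \textbf{This proof}\\
\midrule
Exponential mixing & Tiling by lattice cells (Lemma~\ref{lem:tile})\\
Reduction theory in the cusp & Averaging shortest vectors (Lemma~\ref{lem:orth})\\
Wavefront lemma & Moving a plane in $\bR^3$ (Lemma~\ref{lem:osc})\\
Smooth thickenings & A spherical shell \eqref{eq:shell}\\
Tamagawa numbers & One Gauss sum (\S\ref{ssec:constant})\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Remarks and References}

It is a standard device in the geometry of numbers to fix some variables so that the rest lie in a lattice; see Schmidt \cite{Schmidt} and Thunder \cite{Thunder}.
The closest argument we know is that of Browning--Heath-Brown \cite[\S3]{BHB} for the equation $\sum x_iy_i^2=0$.
They bound the error in each hyperplane by its shortest lattice vector and then reverse the order of summation, as we do in Lemma~\ref{lem:orth}.
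What we add is the passage to a thin shell, together with the use of $e_P$ as a coordinate.
After this the remaining sum is over ellipsoids on which the weight is constant.
In particular, the cutoff never has to be smoothed and it does not matter whether $P$ is rational.

Points on quadrics can also be counted by the circle method \cite{Birch,HB}, by Eisenstein series \cite{FMT}, or by translates of horospheres \cite{MSG,Pfitscher}.
These methods are more general, and we do not claim that the exponent $\frac12$ is out of their reach.
Our series $\fS$ is the singular series of the circle method.
Kachru--Tripathy--Zimet \cite{KTZ} give a physical derivation of the growth rate $V^{20}$, adapting continuum methods used to count flux vacua.
Athreya--Fan--Lee \cite{AFL} study related counts of special Lagrangian classes that need not be isotropic.

Our proof uses the summand $U^{\oplus3}$.
It does not address the other lattices mentioned in \cite[\S3.1]{Filip}, or the equidistribution on the homogeneous space that is the intermediate step there.

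\head{The constant}
In \cite{Filip}, a volume computation in which the normalizations of measures are not tracked gives $C$ as a rational multiple of $(\pi^{20}\zeta(11))^{-1}$.
We find the same factor $\zeta(11)$ but no power of $\pi$; see \S\ref{ssec:constant}.

\head{Paper Outline}
Section~\ref{sec:K3} recalls the geometry used above.
Section~\ref{sec:counting} derives Theorem~\ref{thm:A} from two lattice point estimates, and Section~\ref{sec:equi} proves them.
These last two sections are self-contained.

\section{Background on K3 surfaces}
\label{sec:K3}

Everything in this section is classical; see \cite{GHJ,Huy}.

\subsection{Twistor families}
\label{ssec:twistor}

Identify $H^2(X;\bZ)$ with $\Lambda_\bZ$, and scale the Ricci-flat metric so that its K\"ahler class has square $1$.
The metric is K\"ahler for a sphere of complex structures $X_t$.
Their K\"ahler forms $\omega_t$ have classes $[\omega_t]=t$ filling the unit sphere of a positive-definite $3$-plane $P$.
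The normalized holomorphic $2$-forms on $X_t$ are $\omega_s+\sqrt{-1}\,\omega_{s'}$, where $(t,s,s')$ is an oriented orthonormal basis of $P$.
Hence $H^{1,1}_\bR(X_t)=\bR t\oplus P^\perp$ has signature $(1,19)$, and
\[
  \NS(X_t)=\{e\in\Lambda_\bZ : e_P\in\bR t\}.
\]

\subsection{Elliptic fibrations}

On a K3 surface, Riemann--Roch gives $h^0(\mathcal L)+h^0(\mathcal L^{-1})\ge\frac12[\mathcal L]^2+2$.
Adjunction gives $E^2=2p_a(E)-2\ge-2$ for an irreducible curve $E$.

\begin{proposition}
\label{prop:fibr}
Suppose that the twistor family is generic.
\begin{enumerate}
\item For each $e\in\Lambda_\bZ^0$ there is an elliptic fibration $\pi_e\colon X_{t(e)}\to\bP^1$ all of whose fibers are irreducible curves of class $e$.
\item An irreducible curve $E\subset X_t$ with $E^2=0$ is a fiber of some $\pi_e$ with $t(e)=t$.
Every connected curve in $X_t$ disjoint from $E$ is a fiber of the same $\pi_e$.
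\end{enumerate}
In particular, every elliptic fibration in the family is $\pi_e$ for a unique $e$.
\end{proposition}

\begin{proof}
(1) Put $t=t(e)$.
A class of square $-2$ is not proportional to $e\in\NS(X_t)$, so by genericity $\NS(X_t)$ has no such class.
Thus any two irreducible curves, equal or not, have nonnegative intersection.
Since $e\cdot t>0$, the class $-e$ is not effective, so the line bundle of class $e$ has two independent sections.

Let $\sum n_iE_i$ be the divisor of any nonzero section.
From $e^2=0$ we get $E_i\cdot E_j=0$ for all $i,j$.
Orthogonal isotropic vectors in signature $(1,19)$ are proportional, so each $[E_i]$ is a multiple of $e$.
The multiple is a positive integer, because $e$ is primitive and $E_i\cdot t>0$.
The divisor is therefore reduced and irreducible.
Two distinct such divisors are disjoint, as $e^2=0$.
Two independent sections thus define a map to $\bP^1$, and its smooth fibers have genus one by adjunction.

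(2) Since $E\cdot t>0$, we have $[E]=ke$ with $k\ge1$, $e\in\Lambda^0_\bZ$ and $t(e)=t$.
Both $E$ and any connected curve disjoint from it have intersection zero with $e$.
Such a curve is contracted by $\pi_e$, so it is a fiber.
\end{proof}

\subsection{Special Lagrangians}
\label{ssec:slag}

A surface $L\subset X_t$ is special Lagrangian for $\Omega=\omega_s+\sqrt{-1}\,\omega_{s'}$ if $\omega_t|_L=0$ and $\Omega|_L$ is the area form.
In that case $\omega_s|_L$ is the area form, so $L$ is a complex curve in $X_s$ by Wirtinger's theorem.
Conversely, on a complex curve in $X_s$ the form $\omega_s$ is the area form and the holomorphic $2$-form $\omega_{s'}+\sqrt{-1}\,\omega_t$ vanishes.
So the special Lagrangians of $X_t$ are exactly the smooth complex curves of the surfaces $X_s$ with $s\perp t$.

\section{Counting}
\label{sec:counting}

\subsection{Statements}
\label{ssec:statements}
\leavevmode

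\head{Setup}
Use the splitting $U^{\oplus 3}\oplus(-E_8)^{\oplus2}$ to write $e=(u,v,x)\in\bR^3\times\bR^3\times\bR^{16}$, with $\Lambda_\bZ$ the set of integer points.
Use also the splitting $e=y+z$ with $y\in P$ and $z\in P^\perp$.
In these two systems of coordinates
\[
  q(e):=\tfrac12e^2=\ip{u,v}-Q(x)=\tfrac12\left(|y|^2-|z|^2\right).
\]
Here $Q$ is a positive-definite form with integer coefficients, and $|\cdot|$ denotes Euclidean length.
Since $\Lambda_\bZ$ is unimodular, $du\,dv\,dx=dy\,dz$.

A nonzero vector $(0,v,0)$ is isotropic, so it does not lie in the negative-definite space $P^\perp$.
Hence $(u,x,y)$ is a third system of linear coordinates on $\Lambda_\bR$.
Comparing it with the other two, we see:
\begin{enumerate}
\item[(a)] For fixed $(u,x)$, the map $v\mapsto y$ is an affine isomorphism $\bR^3\to P$.
\item[(b)] For fixed $y$, the map $(u,x)\mapsto z$ is an affine isomorphism $\bR^{19}\to P^\perp$.
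\end{enumerate}
The linear parts of these maps depend only on $P$.

\head{Counting function}
Assume $\norm{w}_{\Lip}\le1$.
Put $f(y):=w(y/|y|)$ for $0<|y|\le V$, and $f(y):=0$ for all other $y\in P$.
Regard $f$ also as a function of $e=(u,v,x)$ through its projection $y$.
We first estimate the sum over all isotropic vectors,
\[
  S(V):=\sum_{e\in\Lambda_\bZ,\ q(e)=0}f(e).
\]

\head{Thickening the cone}
Let $V\ge2$ and $H:=V^{3/2}$.
Consider the shell
\begin{equation}
\label{eq:shell}
  -H\le q(e)\le0,\qquad\text{equivalently}\qquad |y|^2\le|z|^2\le|y|^2+2H,
\end{equation}
and set
\[
  F(u,x):=\frac1H\int_{\{v\,:\,-H\le q(u,v,x)\le0\}}f(u,v,x)\,dv .
\]
Fix $R=cV$, with $c\ge1$ depending only on $P$, such that $|y|\le V$ and $|z|\le2V$ imply $|u|,|x|\le R$.
Only such $(u,x)$ contribute to $S(V)$ or have $F(u,x)\neq0$.

\head{The arithmetic weight}
For $u\in\bZ^3\setminus\{0\}$, let $g(u)$ be the greatest common divisor of its entries.
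For $(u,x)\in\bZ^{19}$ define
\[
  \rho(u,x):=
  \begin{cases}
    g(u)&\text{if $u\ne0$ and $g(u)$ divides $Q(x)$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
Let $c_d(n)$ be the sum of the $n$-th powers of the primitive $d$-th roots of unity, and put
\begin{equation}
\label{eq:series}
  \fS:=\sum_{d\ge1}a_d,\qquad a_d:=\frac1{d^{19}}\sum_{x\in(\bZ/d\bZ)^{16}}c_d(Q(x)).
\end{equation}
Since $a_1=1$ and $|a_d|\le d^{-2}$, the series converges and $\fS>0$.

The following two estimates are proved in Section~\ref{sec:equi}.
The first replaces the sum over $v$ by an integral, and the second does the same for $(u,x)$.

\begin{proposition}
\label{prop:planes}
We have $\displaystyle S(V)=\sum_{\bZ^{19}}\rho F+O(V^{39/2})$.
\end{proposition}

\begin{proposition}
\label{prop:ellipsoids}
We have $\displaystyle \sum_{\bZ^{19}}\rho F=\fS\int_{\bR^{19}}F+O(V^{39/2}\log V)$.
\end{proposition}

\subsection{The count}

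Let $\sigma$ be the area of the unit sphere in $\bR^{19}$.
Integrating over the shell in the coordinates $(y,z)$ gives
\begin{align*}
  \int_{\bR^{19}}F
  &=\int_Pf(y)\cdot\frac{\sigma}{19H}\left((|y|^2+2H)^{19/2}-|y|^{19}\right)dy\\
  &=\int_Pf(y)\left(\sigma|y|^{17}+O(HV^{15})\right)dy
  =\frac{4\pi\sigma}{20}\,\overline{w}\,V^{20}+O(V^{39/2}).
\end{align*}
The two propositions therefore yield
\begin{equation}
\label{eq:all}
  S(V)=\zeta(20)\,C\,\overline{w}\,V^{20}+O(V^{39/2}\log V),
  \qquad C:=\frac{\pi\sigma\fS}{5\,\zeta(20)}.
\end{equation}
For $0<V\le2$ the same formula holds with error $O(V^{39/2})$.
Indeed, isotropic vectors have $|y|=|z|$, so $S(V)$ is bounded in this range and vanishes for small $V$.

Every nonzero isotropic lattice vector is uniquely a positive multiple of a primitive one, and the two have the same weight $w$.
By M\"obius inversion, for $V\geq 2$ the sum in Theorem~\ref{thm:A} equals
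\[
  \sum_{k\ge1}\mu(k)\,S(V/k)
  =C\,\overline{w}\,V^{20}+O\Big(\sum_{k\ge1}(V/k)^{39/2}\log V\Big).
\]
This proves Theorem~\ref{thm:A}, with a constant $C>0$ that is independent of $P$ and is evaluated next. \qed

\subsection{The constant}
\label{ssec:constant}

Let $\xi$ be a primitive $d$-th root of unity.
Then $\sum_{x \bmod d}\xi^{Q(x)}=\gamma^2$, where $\gamma:=\sum_{x\in E_8/dE_8}\xi^{x^2/2}$.
As $E_8$ is unimodular,
\[
  |\gamma|^2=\sum_{h\in E_8/dE_8}\xi^{h^2/2}\sum_{x\in E_8/dE_8}\xi^{x\cdot h}=d^8 .
\]
We claim that $\gamma$ is real.
Realize $E_8$ as the vectors in $\bZ^8\cup(\bZ+\frac12)^8$ with even coordinate sum, and view them as pairs of quaternions.
Left multiplication by $i$ or $j$ permutes the coordinates with an even number of sign changes, so it preserves $E_8$.
By the four-square theorem there is a quaternion $\alpha$ with integer coefficients and $\bar\alpha\alpha=d-1$.
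The map $x\mapsto\alpha x$ permutes $E_8/dE_8$ and changes the sign of $x^2/2$ modulo $d$.
Hence $\gamma=\bar\gamma$.

Thus $\gamma^2=d^8$ and $a_d=\varphi(d)/d^{11}$, with $\varphi$ Euler's function, so $\fS=\zeta(10)/\zeta(11)$.
Substituting
\[
  \sigma=\frac{2^{10}\pi^9}{34459425},\qquad
  \zeta(10)=\frac{\pi^{10}}{93555},\qquad
  \zeta(20)=\frac{174611\,\pi^{20}}{1531329465290625}
\]
into \eqref{eq:all} gives $C=97280/(174611\,\zeta(11))$.

\section{Equidistribution}
\label{sec:equi}

\subsection{Tiles, cutoffs, and short vectors}

The first lemma is Gauss's argument for the circle problem.

\begin{lemma}
\label{lem:tile}
Let $L$ be a translate of a full-rank lattice in a Euclidean space, with a fundamental domain of volume $A$ and diameter at most $D$.
Let $\phi$ be bounded, measurable and compactly supported, and suppose $|\phi(p)-\phi(p')|\le G(p)$ whenever $|p-p'|\le D$.
Then
\[
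  \Big|A\sum_L\phi-\int\phi\,\Big|\le\int G .
\]
\end{lemma}

\begin{proof}
Tile the space by translates of the fundamental domain, each containing one point $\ell\in L$.
Integrate $|\phi(\ell)-\phi(p)|\le G(p)$ over each tile and add.
\end{proof}

\begin{lemma}
\label{lem:osc}
For $0<D\ll V$ there is a function $G$ on $P$ such that $|f(y)-f(y')|\le G(y)$ whenever $|y-y'|\le D$, and $\int_\Pi G\ll DV$ for every affine plane $\Pi\subset P$.
\end{lemma}

\begin{proof}
Since $\big|y/|y|-y'/|y'|\big|\le2|y-y'|/|y|$, we may take
\[
  G(y):=\one_{V-D\le|y|\le V+D}+\frac{2D}{|y|}\,\one_{|y|\le V}.
\]
On any plane, the points with $r\le|y|\le r'$ have area at most $\pi(r'^2-r^2)$.
Hence
\[
  \int_\Pi G\le\int_{\max(0,V-D)}^{V+D}2\pi r\,dr+\int_0^V\frac{2D}r\cdot2\pi r\,dr\ll DV.\qedhere
\]
\end{proof}

For $u\in\bZ^3\setminus\{0\}$, let $L_u:=\{v\in\bZ^3:\ip{u,v}=0\}$ and let $\lambda(u)\geq 1$ be the length of its shortest nonzero vector.

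\begin{lemma}
\label{lem:orth}
The lattice $L_u$ has a fundamental domain of area $A_u:=|u|/g(u)$ and diameter $O(A_u/\lambda(u))$.
Moreover,
\[
  \sum_{0<|u|\le R}\frac1{\lambda(u)}\ll R^{5/2}
  \qquad\text{and}\qquad
  \sum_{0<|u|\le R}\frac{g(u)}{|u|^2}\ll R .
\]
\end{lemma}

\begin{proof}
The lattice $\bZ^3$ is a stack of translates of $L_u$ at successive distances $g(u)/|u|$, so $L_u$ has covolume $A_u$.
Open discs of diameter $\lambda(u)$ around its points are disjoint, so $\lambda(u)^2\ll A_u$.
The points of $L_u$ lie in rows parallel to a shortest vector, and the rows are $A_u/\lambda(u)$ apart.
A rectangle with sides $\lambda(u)$ and $A_u/\lambda(u)$ is then the required fundamental domain.

If $|u|\le R$, a shortest vector $s$ of $L_u$ is primitive, has $|s|\ll R^{1/2}$, and satisfies $u\in L_s$.
By what was just proved, $L_s$ has a fundamental domain of area $|s|$ and diameter $O(R)$.
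It therefore has $O(R^2/|s|)$ vectors of length at most $R$.
Using $\sum_{0<|s|\le T}|s|^{-2}\ll T$ in $\bZ^3$, we get
\[
  \sum_{0<|u|\le R}\frac1{\lambda(u)}\ll\sum_{0<|s|\ll R^{1/2}}\frac1{|s|}\cdot\frac{R^2}{|s|}\ll R^{5/2}.
\]
Writing $u=gu'$, the second sum is at most $\sum_{g\ge1}g^{-1}\sum_{0<|u'|\le R/g}|u'|^{-2}\ll R$.
\end{proof}

\subsection{Lattice points in planes}

\begin{proof}[Proof of Proposition~\ref{prop:planes}]
Isotropic vectors with $u=0$ have $x=0$, and they contribute $O(V^3)$ to $S(V)$.
Fix $(u,x)\in\bZ^{19}$ with $u\ne0$ and $|u|,|x|\le R$.
Consider the parallel planes
\[
  \Pi_h:=\{v\in\bR^3:\ip{u,v}=Q(x)-h\},\qquad 0\le h\le H,
\]
and let $I(h)$ be the integral of $v\mapsto f(u,v,x)$ over $\Pi_h$ with respect to area.
By (a) of \S\ref{ssec:statements}, Lemma~\ref{lem:osc} also holds for this function on $\bR^3$, uniformly in $(u,x)$.
We claim that
\begin{equation}
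\label{eq:fiber}
  \sum_{v\in\Pi_0\cap\bZ^3}f(u,v,x)=\rho(u,x)F(u,x)
  +O\!\left(\frac V{\lambda(u)}+VH\,\frac{g(u)}{|u|^2}\right).
\end{equation}

If $g(u)$ does not divide $Q(x)$, the sum is empty and $\rho(u,x)=0$.
Otherwise $\Pi_0\cap\bZ^3$ is a translate of $L_u$.
Its cells have diameter $O(A_u/\lambda(u))$, which is $O(V)$, so Lemmas~\ref{lem:tile} and~\ref{lem:osc} give
\[
  A_u\sum_{v\in\Pi_0\cap\bZ^3}f(u,v,x)=I(0)+O\!\left(VA_u/\lambda(u)\right).
\]
Next, $\Pi_h$ is the translate of $\Pi_0$ by a vector of length $h/|u|$, so $I(h)=I(0)+O(Vh/|u|)$.
This follows from Lemma~\ref{lem:osc} if $h/|u|\le V$, and from the trivial bound $I\ll V^2$ otherwise.
By Fubini's theorem,
\[
  |u|\,F(u,x)=\frac1H\int_0^HI(h)\,dh=I(0)+O\!\left(VH/|u|\right).
\]
Subtracting the last two displays and dividing by $A_u=|u|/g(u)$ proves \eqref{eq:fiber}.

Now sum \eqref{eq:fiber} over $u$ and over the $O(V^{16})$ values of $x$.
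By Lemma~\ref{lem:orth} the total error is $O\big(V^{16}(V\cdot V^{5/2}+VH\cdot V)\big)=O(V^{39/2})$.
\end{proof}

\subsection{Lattice points in ellipsoids}

\begin{proof}[Proof of Proposition~\ref{prop:ellipsoids}]
Fix $y\in P$ with $|y|\le V$, and fix $r\le2V$.
Let $B$ be the set of $(u,x)\in\bR^{19}$ for which $|z|\le r$, or the set for which $|z|<r$.
By (b) of \S\ref{ssec:statements}, $B$ is an ellipsoid whose shape depends only on $P$, and it lies in the region $|u|,|x|\le R$.
We claim that
\begin{equation}
\label{eq:mean}
  \sum_{B\cap\bZ^{19}}\rho=\fS\cdot\Vol B+O(R^{18}\log R).
\end{equation}

For $u\ne0$, the number $\rho(u,x)$ is the sum of $\xi^{Q(x)}$ over all $g(u)$-th roots of unity $\xi$.
Sorting these by their order $d$ gives
\[
  \sum_{B\cap\bZ^{19}}\rho=\sum_{d\le R}\ \sum_{\substack{(u,x)\in B\cap\bZ^{19}\\ u\ne0,\ u\equiv0\bmod d}}c_d(Q(x)).
\]
For $d\le R$, the points within $O(d)$ of the boundary of $B$ have volume $O(dR^{18})$.
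By Lemma~\ref{lem:tile}, each residue class modulo $d$ therefore has
\[
  d^{-19}\Vol B+O\big((R/d)^{18}\big)
\]
points in $B$.
This remains true after discarding the $O((R/d)^{16})$ points with $u=0$.
There are $d^{16}$ classes with $u\equiv0$, and on each of them $c_d(Q(x))$ is a constant of absolute value at most $d$.
So the inner sum equals $a_d\Vol B+O(R^{18}/d)$, with $a_d$ as in \eqref{eq:series}.
Summing over $d\le R$ and using $\sum_{d>R}|a_d|\ll1/R$ proves \eqref{eq:mean}.

Finally, change variables from $v$ to $y$ in the definition of $F$.
By (a) we have $dv=J\,dy$ for a constant $J$ depending only on $P$, so
\[
  F(u,x)=\frac JH\int_Pf(y)\,\one_{W_y}(u,x)\,dy,
\]
where $W_y$ is the set of $(u,x)$ for which $|y|^2\le|z|^2\le|y|^2+2H$.
For $|y|\le V$ this is the difference of two nested ellipsoids to which \eqref{eq:mean} applies.
Therefore
\begin{align*}
  \sum_{\bZ^{19}}\rho F-\fS\int_{\bR^{19}}F
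  &=\frac JH\int_Pf(y)\Big(\sum_{W_y\cap\bZ^{19}}\rho-\fS\cdot\Vol W_y\Big)\,dy\\
  &\ll\frac{V^3}H\cdot V^{18}\log V=V^{39/2}\log V.\qedhere
\end{align*}
\end{proof}

\end{document}
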